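\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\bP}{\mathbb P}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cK}{\mathcal K}
\newcommand{\fsl}{\mathfrak{sl}_2}
\newcommand{\dif}{\,\mathrm d}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Statistical analysis of stochastic fluid equations from one snapshot:\\ the present determines the past}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We ask what can be estimated from samples of a nonlinear SPDE on a spatial grid at a single time. For semilinear parabolic equations, power variations recover the ratio $\sigma^2/\theta$ of the squared volatility to the drift, but not the two coefficients separately. We prove that for the two-dimensional stochastic Euler equation with additive power-law noise, with or without friction, one snapshot determines everything. Samples from an arbitrarily small window yield strongly consistent estimators of the friction, the volatility, the exponent of the noise and the elapsed time. Samples from the whole torus also yield the initial condition, the entire past trajectory and the realization of the noise. The proof combines a law of large numbers for local $\Delta$-variations with a uniqueness theorem for an inverse potential problem in the hyperbolic plane. For the Navier--Stokes equation with dissipation of any order $\alpha\in(0,1)$, we give explicit joint estimators of $\theta$ and $\sigma$ with polynomial rates.

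\medskip\noindent\textsc{Keywords:} statistical inference for SPDEs; stochastic Euler equation; $\Delta$-power variations; discrete sampling; inverse potential problem.

\noindent\textsc{MSC2020:} Primary 60H15; Secondary 62M40, 35Q31, 31A25.
\end{abstract}

\section{Introduction}

How much does one spatial snapshot reveal about the stochastic partial differential equation (SPDE) that produced it? We study this question for the vorticity equation
\begin{equation}\label{eq:main}
\mathrm dX_t=-\theta(-\Delta)^{\alpha/2}X_t\dif t-u_t\cdot\nabla X_t\dif t+\sigma(-\Delta)^{-\gamma}\dif W_t,\qquad u_t=\nabla^\perp\Delta^{-1}X_t,
\end{equation}
on $\T^2=(\R/2\pi\Z)^2$. Here $W$ is a cylindrical Wiener process on the mean-zero subspace of $L^2(\T^2)$, and the data are the values of $X_T$, for one $T>0$, on a grid of vanishing mesh. Power variations are the main tool for discretely sampled SPDEs \cite{CH,BT,Chong,HT1}. Cialenco, Kim and Pasemann \cite{CKP} introduced $\Delta$-power variations to treat snapshots of one-dimensional semilinear equations of arbitrary regularity, and estimated either of $\theta,\sigma$ when the other is known. Like \cite{CG,ACP,HT2}, they write the solution as a Gaussian process plus a smoother remainder, so that the nonlinearity drops out of the limit. That limit depends only on $\sigma^2/\theta$. For the heat equation this restriction is intrinsic, and the joint estimators of \cite{HT1,HT2} use a growing number of observation times. The same obstruction appears in \eqref{eq:main} when the dissipation is strong. Coe, Hairer and Tolomeo \cite{CHT}, working with normalized coefficients, proved for $4/3<\alpha\le2$ and regular enough noise that the law of $X_T$ is equivalent to the Gaussian invariant measure of the linear equation.

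We show that the picture changes when transport dominates dissipation, a regime in which the splitting argument is not available. The main result, Theorem~\ref{thm:main}, concerns the Euler equation with friction $\theta\ge0$, that is, $\alpha=0$. Suppose that $\gamma>1$, so that the vorticity is of class $C^1$, and that the unknown initial condition is smoother than the noise. Then samples of $X_T$ from any open set give strongly consistent estimators of all four numbers $\gamma,\theta,\sigma,T$. Samples from the whole torus give strongly consistent estimators of the path $(X_t)_{0\le t\le T}$ and of the noise. In particular, up to null sets,
\[
\sigma(X_T)=\sigma(W_t:\ 0\le t\le T).
\]
Thus, although every Fourier mode is forced at every instant, the final state is a complete record of the forcing. This is a nonlinear effect. If the transport term is deleted and $X_0=0$, the law of $X_T$ depends on $(\theta,\sigma,T)$ only through $\sigma^2\int_0^Te^{-2\theta t}\dif t$. We know of no earlier result that recovers the past of \eqref{eq:main}, or both of its coefficients, from one snapshot.

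The key observation is that noise injected at time $t$ is afterwards distorted by the flow. At small scales $X_T$ is therefore a superposition of a continuum of deformed isotropic fields. In Section~\ref{sec:var} we prove that localized $\Delta$-variations measure the spectrum of this superposition. The underlying picture is familiar in the physics of turbulence with drag \cite{NOAG,Bernard}. For a \emph{single} deterministic deformation of an isotropic field, Anderes and Chatterjee \cite{AC} recovered the deformation through its complex dilatation, and we borrow this coordinate from them. In our problem the dilatation moves along a curve in the unit disc, and the spectrum is a Poisson transform, in the sense of Helgason \cite{Helgason}, of the occupation measure of the curve. This amounts to knowing a potential outside the curve. In general such data do not determine the source, since mass inside a loop can be swept onto the loop \cite{Isakov}. In Section~\ref{sec:curves} we prove that sweeping is incompatible with a Brownian velocity, so that the curve can be uncovered layer by layer. Section~\ref{sec:euler} contains the proof of the main result. In Section~\ref{sec:diss} we treat $0<\alpha<1$ by a different method and obtain joint estimators of $\theta$ and $\sigma$ in closed form.

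\section{Preliminaries}\label{sec:prelim}

We write $\cC^s$ for the H\"older--Zygmund spaces and $\|\cdot\|_s$ for their norms, always with noninteger $s$. For $s>1$ these classes are stable under composition, inversion of diffeomorphisms, and passage from a vector field to its flow. Maps of the torus are identified with their lifts to $\R^2$, and $\fsl$ is the space of traceless real $2\times2$ matrices. We set $s^*=2\gamma+\alpha/2-1$ and
\[
\zeta_t(x)=(-\Delta)^{-\gamma}W_t(x)=\frac1{2\pi}\sum_{k\in\Z^2\setminus\{0\}}|k|^{-2\gamma}W^k_te^{ik\cdot x},
\]
where $W^{-k}=\overline{W^k}$ and $\langle W^k,\overline{W^l}\rangle_t=t\delta_{kl}$. This is a Wiener process in $\cC^s$ for every $s<2\gamma-1$. Until the end of Section~\ref{sec:euler} we assume
\begin{equation}\label{eq:standing}
\alpha=0,\quad\gamma>1,\quad\theta\ge0,\quad\sigma,T>0,\quad X_0\in\cC^{s_0}\ \text{ for some }s_0>s^*=2\gamma-1,
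\end{equation}
with $X_0$ deterministic and of mean zero.

Equation \eqref{eq:main} is solved path by path, as in \cite{BF,GV}. The difference $Y=X-\sigma\zeta$ satisfies
\begin{equation}\label{eq:Y}
\partial_tY+u\cdot\nabla Y+\theta Y=-\sigma(u\cdot\nabla\zeta+\theta\zeta).
\end{equation}
Since $\|u\|_\infty\lesssim\|X\|_\infty$, the maximum principle bounds $Y$ in $L^\infty$. The deterministic theory \cite[Chapters 3 and 7]{BCD} then gives a unique global adapted solution, with $X\in C([0,T];\cC^{s-1})$ for $1<s<s^*$. Let $\Phi_t$ be the area-preserving flow of $u$, and put
\[
A_t(y)=Du_t(\Phi_t(y))\in\fsl,\qquad Z_t(y)=\int_0^te^{-\theta(t-r)}\dif\zeta_r(\Phi_r(y)).
\]
Let $\zeta'$ be an independent copy of $\zeta_1$, and let $\E'$ denote expectation over $\zeta'$. For finite signed measures $\ell_1,\ell_2$ on $\T^2$ we have
\begin{equation}\label{eq:bracket}
\mathrm d\Big\langle\int\ell_1(\mathrm d\zeta\circ\Phi),\int\ell_2(\mathrm d\zeta\circ\Phi)\Big\rangle_r=\E'\big[\ell_1(\zeta'\circ\Phi_r)\,\ell_2(\zeta'\circ\Phi_r)\big]\dif r .
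\end{equation}

\begin{lemma}\label{lem:reg}
\textup{(i)} Almost surely $X_t\circ\Phi_t=e^{-\theta t}X_0+\sigma Z_t$. For each $1<s<s^*$, the processes $Z$, $X$, $D\Phi$ and $D(\Phi^{-1})$ belong to $C([0,T];\cC^s)$.

\textup{(ii)} For each $y$ there is a standard Brownian motion $B^y$ in $\fsl$ such that
\[
A_t(y)=A_0(y)+\int_0^t\beta_r(y)\dif r+\sigma\Sigma_\gamma^{1/2}B^y_t .
\]
Here $\beta$ is adapted and continuous in $(r,y)$, and $\Sigma_\gamma$ is a positive definite operator on $\fsl$ which depends only on $\gamma$, and does so continuously.
\end{lemma}

\begin{proof}
(i) The product rule, applied to each Fourier mode, gives
\[
\mathrm d[\zeta_t(\Phi_t(y))]=\mathrm d\zeta_t(\Phi_t(y))+(u_t\cdot\nabla\zeta_t)(\Phi_t(y))\dif t.
\]
Together with \eqref{eq:Y}, solved along characteristics, this proves the identity. We already know that $u$, and hence $\Phi^{\pm1}$, is bounded in $\cC^s$ for every $s<s^*$. Stop when the $\cC^s$ norm of $\Phi_t-\mathrm{id}$ reaches a fixed level, and let $P_j$ be the Littlewood--Paley projections. By \eqref{eq:bracket} and the Burkholder--Davis--Gundy inequality, $\E\sup_t|P_jZ_t(y)|^q\lesssim2^{-jsq}$ uniformly in $y$. Integrating in $y$ and using Bernstein's inequality, we get $\E\sup_t\|P_jZ_t\|_\infty^q\lesssim2^{-j(sq-2)}$ for all $q\ge2$. So $Z$ is bounded in $\cC^s$ for every $s<s^*$, and by the identity so is $X$. Consequently $u$ and $\Phi^{\pm1}$ are bounded in $\cC^{s+1}$. Continuity in time follows by interpolation.

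(ii) The velocity satisfies $\mathrm du+(u\cdot\nabla u+\nabla\mathfrak p+\theta u)\dif t=\sigma\nabla^\perp\Delta^{-1}\mathrm d\zeta$, where $-\Delta\mathfrak p=\operatorname{tr}((Du)^2)$. Differentiate in space and compose with $\Phi$ as in (i). The drift of $A$ is $\beta=-A^2-\theta A-(D^2\mathfrak p)\circ\Phi$. By translation invariance of the noise, its martingale part has the deterministic covariation $t\sigma^2\Sigma_\gamma$, where
\[
\Sigma_\gamma=(2\pi)^{-2}\sum_{k\ne0}|k|^{-4\gamma}m_k\otimes m_k,\qquad m_k=k^\perp k^{\top}/|k|^2 .
\]
The matrices $m_k$ with $k=(1,0),(0,1),(1,1)$ span $\fsl$. L\'evy's characterization completes the proof.
\end{proof}

\section{Local $\Delta$-variations of a transported noise}\label{sec:var}

Let $h=2\pi/N$, $L=\lfloor N^{1/4}\rfloor$, $e=(1,0)$ and $\Delta_hf(x)=f(x+he)-f(x)$. Fix an integer $M\ge s^*+2$. For $m\in\N$ and $v\in\Z^2$ define
\[
V^{m,v}_{M,N}(x)=\frac{1}{Lh^{2s^*}}\sum_{l=0}^{L-1}\Delta^M_{mh}X_T(x+lhe)\;\Delta^M_{mh}X_T(x+lhe+hv).
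\]
For $m=1$ and $v=0$ this is the quadratic $\Delta$-variation of \cite{CKP} over a short segment issuing from $x$. To describe its limit, put
\begin{equation}\label{eq:a}
\Psi_t=\Phi_t\circ\Phi_T^{-1},\qquad g_t(x)=D\Psi_t(x)^{-\top},\qquad a(x,\xi)=\sigma^2\int_0^Te^{-2\theta(T-t)}|g_t(x)\xi|^{-4\gamma}\dif t,
\end{equation}
and
\[
V_M^{m,v}(x)=\int_{\R^2}|e^{im\xi_1}-1|^{2M}\cos(v\cdot\xi)\,a(x,\xi)\frac{\mathrm d\xi}{(2\pi)^2},\qquad
\mathcal E_{M,N}=\max_{m+|v|\le\log N}\big\|V^{m,v}_{M,N}-V^{m,v}_M\big\|_\infty .
\]

As in \cite{IL}, it is convenient to work with general filters. Here a \emph{filter} is a function $c:\Z^2\to\R$ which is supported in $\{|j|\le(M+1)\log N\}$, satisfies $\sum|c_j|\le2^{M+1}$, and annihilates polynomials of degree less than $M$. We write $\Delta^c_hf(x)=\sum_jc_jf(x+hj)$ and $\hat c(\xi)=\sum_jc_je^{ij\cdot\xi}$. In this section the constants in $\lesssim$ and $O(\cdot)$ are uniform in $c$ and may contain powers of $\log N$. By Taylor's formula,
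\begin{equation}\label{eq:taylor}
\|\Delta_h^cf\|_\infty\lesssim h^r\|f\|_r,\qquad0<r<M .
\end{equation}
Set $\kappa=1/(4s^*)<1/4$ and fix $s\in(1,s^*)$ with $s>s^*-\kappa$. We first show that a change of variables can be replaced by its linearization.

\begin{lemma}\label{lem:freeze}
Let $f\in\cC^s$, let $\Theta:\R^2\to\R^2$ satisfy $\|D\Theta\|_s\le n$, and put $\Theta^x(x')=\Theta(x)+D\Theta(x)(x'-x)$. Then, with a constant depending on $n$,
\[
|\Delta_h^c(f\circ\Theta-f\circ\Theta^x)(x+lhe)|\lesssim\|f\|_s\,h^{s^*+\kappa},\qquad0\le l<L .
\]
\end{lemma}

\begin{proof}
Write $f=f_1+f_2$ using a smooth frequency cutoff at $K=h^{2\kappa-1}$, so that $\|f_1\|_{s+1}\lesssim K\|f\|_s$ and $\|\nabla f_2\|_\infty\lesssim K^{1-s}\|f\|_s$. By \eqref{eq:taylor}, each of the two terms containing $f_1$ is $O(h^{s+1}K\|f\|_s)=O(h^{s+2\kappa}\|f\|_s)$. At the points involved, $|\Theta-\Theta^x|\lesssim(Lh)^2\lesssim h^{3/2}$. Hence $f_2$ contributes $O(K^{1-s}h^{3/2}\|f\|_s)$. This is also $O(h^{s+2\kappa}\|f\|_s)$, because $2\kappa s\le1/2$.
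\end{proof}

\begin{theorem}\label{thm:lln}
There is $\delta>0$ such that $\mathcal E_{M,N}=O(h^\delta)$ almost surely.
\end{theorem}

\begin{proof}
By polarization it is enough to treat the $O(\log^3N)$ filters given by $\Delta_h^cf=\Delta^M_{mh}f\pm\Delta^M_{mh}f(\cdot+hv)$, and to prove, uniformly in $x$, that
\begin{equation}\label{eq:goal}
\frac1{Lh^{2s^*}}\sum_{l<L}|\Delta^c_hX_T(x+lhe)|^2=\int|\hat c(\xi)|^2a(x,\xi)\frac{\mathrm d\xi}{(2\pi)^2}+O(h^\delta).
\end{equation}
The preimage of the grid under $\Phi_T$ is not adapted. We therefore prove an estimate that holds for all affine grids at once. Let $\tau$ be the first time at which $\|D\Phi_t\|_s\ge n$. As $n$ is arbitrary, it suffices to argue on $\{\tau>T\}$.

For deterministic $y\in\T^2$ and $G$ in a bounded subset of $SL_2(\R)$, define
\[
\ell_l(f)=h^{-s^*}\sum_jc_jf\big(y+hG(le+j)\big),\qquad I_l(t)=\int_0^{t\wedge\tau}e^{-\theta(T-r)}\ell_l(\mathrm d\zeta_r\circ\Phi_r).
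\]
Then $I_l(T)=\ell_l(Z_T)$ on $\{\tau>T\}$. Apply Lemma~\ref{lem:freeze} with $f=\zeta'$, $\Theta(x')=\Phi_r(y+Gx')$ and $x=0$, and let $H_r=D\Phi_r(y)G$. It shows that the variables $\ell_l(\zeta'\circ\Phi_r)$ differ by $O(h^\kappa\|\zeta'\|_s)$ from variables whose covariance under $\E'$ is
\[
\frac{h^2}{(2\pi)^2}\sum_{\eta\in h\Z^2\setminus\{0\}}|\eta|^{-4\gamma}|\hat c(H_r^\top\eta)|^2e^{i(l-l')\eta\cdot H_re}.
\]
Since $2M\ge4\gamma+2$, the function $|\eta|^{-4\gamma}|\hat c(H_r^\top\eta)|^2$ and its gradient are $O((1+|\eta|)^{-4\gamma})$. So this Riemann sum equals $R_r(l-l')+O(Lh)$, where
\[
R_r(l)=\int|\hat c(\xi)|^2|H_r^{-\top}\xi|^{-4\gamma}e^{il\xi_1}\frac{\mathrm d\xi}{(2\pi)^2},
\]
and one integration by parts gives $|R_r(l)|\lesssim(1+|l|)^{-1}$. By \eqref{eq:bracket}, for $r<\tau$,
\[
\mathrm d\langle I_l,I_{l'}\rangle_r=e^{-2\theta(T-r)}\big(R_r(l-l')+O(h^\kappa)\big)\dif r .
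\]
In particular all moments of $I_l(r)$ are $O(1)$. By It\^o's formula, $L^{-1}\sum_l(I_l^2-\langle I_l\rangle)$ is a martingale with quadratic variation $4L^{-2}\sum_{l,l'}\int I_lI_{l'}\dif\langle I_l,I_{l'}\rangle$. In every $L^q(\Omega)$ the latter is $O(L^{-1}+h^\kappa)=O(h^\kappa)$. The martingale is thus $O(h^{\kappa/2})$ in every $L^q(\Omega)$, uniformly in $(y,G,c)$.

Take a net of pairs $(y,G)$ of mesh $h^{s^*+1}$. Its cardinality is polynomial in $N$. Markov's inequality with large $q$ and the Borel--Cantelli lemma show that almost surely on $\{\tau>T\}$, uniformly over the net and the filters,
\begin{equation}\label{eq:affine}
\frac1L\sum_{l<L}\ell_l(Z_T)^2=\int_0^Te^{-2\theta(T-r)}R_r(0)\dif r+O(h^{\kappa/4}).
\end{equation}
Because $Z_T$ is Lipschitz, moving $(y,G)$ to the nearest point of the net changes $\ell_l(Z_T)$ by $O(h)$. The integral in \eqref{eq:affine} is Lipschitz in $(y,G)$. So \eqref{eq:affine} holds for all $(y,G)$ simultaneously, and we may take $y=\Psi_0(x)$ and $G=D\Psi_0(x)$. For this choice $H_r=D\Psi_r(x)$.

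Finally, $X_T=(e^{-\theta T}X_0+\sigma Z_T)\circ\Psi_0$, and we may assume $s_0<s^*+\kappa$. Lemma~\ref{lem:freeze} for $Z_T\circ\Psi_0$ and \eqref{eq:taylor} for $X_0\circ\Psi_0$ give
\[
h^{-s^*}\Delta^c_hX_T(x+lhe)=\sigma\ell_l(Z_T)+O(h^{s_0-s^*}).
\]
Together with \eqref{eq:affine} this proves \eqref{eq:goal}.
\end{proof}

\section{The case of a curve with Brownian velocity}\label{sec:curves}

This section does not involve the SPDE. We need a notion of covariation that is attached to a single point and behaves well under changes of parameter. For real functions $f_1,f_2$ that are $2/5$-H\"older near $r$, and for a small $t_0>0$, put
\[
\Lambda_\varepsilon f=\sqrt\varepsilon\int_{-t_0}^{t_0}\frac{f(r+t)-f(r)}{(t-i\varepsilon)^2}\dif t,\qquad
[f_1,f_2]_r=\lim_{\eta\downarrow0}\frac1{\pi\log(1/\eta)}\int_\eta^1\Lambda_\varepsilon f_1\,\overline{\Lambda_\varepsilon f_2}\,\frac{\mathrm d\varepsilon}\varepsilon .
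\]
We call a vector $f=(f_1,\dots,f_d)$ of such functions \emph{diffusive at $r$} if all the brackets $[f_i,f_j]_r$ exist and are \emph{real}.

\begin{lemma}\label{lem:calc}
Let $f$ be diffusive at $r$.

\textup{(i)} If $F$ is smooth and $\psi$ is Lipschitz, then $F(f,\psi)$ is diffusive at $r$. It has the same brackets as the linear image $\partial_fF(f(r),\psi(r))\,f$.

\textup{(ii)} If $\tau$ is a $\cC^{7/5}$ diffeomorphism with $\tau(t)=r$, then $[f_i\circ\tau,f_j\circ\tau]_t=|\dot\tau(t)|\,[f_i,f_j]_r$.

\textup{(iii)} Almost surely, a standard Brownian motion $B$ in $\R^d$ satisfies $[B_i,B_j]_r=\delta_{ij}$ for almost every $r$.
\end{lemma}

\begin{proof}
Changing $t_0$, or changing the increments of a function by $O(|t|^b)$ with $b>1/2$, changes $\Lambda_\varepsilon$ by $o(1)$. By the Cauchy--Schwarz inequality this does not affect the brackets. Linearizing $F$ produces an error $O(|t|^{4/5})$, which proves (i). Linearizing $\tau$ produces an error $O(|t|^{14/25})$. Multiplying time by $v>0$ turns $\Lambda_\varepsilon$ into $\sqrt v\Lambda_{v\varepsilon}$, and reversing time conjugates it. This proves (ii).

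For (iii), fix $r$ and extend $B(r+\cdot)-B(r)$ to a two-sided Brownian motion $\widetilde B$. Up to $O(\sqrt\varepsilon)$, we have $\Lambda_\varepsilon B=\sqrt\varepsilon\int_\R(t-i\varepsilon)^{-1}\mathrm d\widetilde B_t$. This Gaussian process is stationary in $\log\varepsilon$ and its covariances vanish at infinity, so it is ergodic. Since $\varepsilon\int_\R(t^2+\varepsilon^2)^{-1}\mathrm dt=\pi$, the claim follows from the theorems of Birkhoff and Fubini.
\end{proof}

Let $\mathbb D\subset\mathbb C$ be the unit disc. A $\cC^{7/5}$ curve $z:[0,T]\to\mathbb D$ with $z_T=0$ is called \emph{admissible with constant $k>0$} if it has the following two properties.
\begin{itemize}
\item[(C1)] For $t\in(0,T]$ we have $\dot z_t\ne0$ and $z_t\ne z_0$. If $z_r=z_t$ with $0<r<t\le T$, then $\dot z_r$ and $\dot z_t$ are linearly independent over $\R$.
\item[(C2)] For almost every $r$, the pair $(\log|\dot z|,\arg\dot z)$ is diffusive at $r$, $[\arg\dot z,\arg\dot z]_r>0$, and
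\[
[\log|\dot z|,\log|\dot z|]_r+[\arg\dot z,\arg\dot z]_r=k\,(1-|z_r|^2)^2/|\dot z_r|^2 .
\]
\end{itemize}
An admissible curve may have loops, even infinitely many. Fix $p>1$, and let $P(z,w)=(1-|z|^2)/|w-z|^2$, $|w|=1$, be the Poisson kernel. As $P$ is harmonic in $z$ and $|\nabla P|=2P/(1-|z|^2)$,
\[
(\Delta-q)P(\cdot,w)^p=0,\qquad q(z)=4p(p-1)(1-|z|^2)^{-2}.
\]
The next lemma is a Runge-type argument of a standard kind.

\begin{lemma}\label{lem:potential}
Let $R<R_1<1$, and let $\nu$ be a finite signed measure supported in $\{|z|<R\}$. Suppose that $\int P(z,w)^p\dif\nu(z)=0$ for all $w$. Then there is a function $U$ on $\{|z|<R_1\}$, belonging to $L^b$ for all $b<\infty$, such that $(\Delta-q)U=\nu$ and $U=0$ for $|z|>R$.
\end{lemma}

\begin{proof}
Let $U(x)=\int\mathcal G(x,z)\dif\nu(z)$, where $\mathcal G$ is the Dirichlet Green function of $\Delta-q$ in $\{|z|<R_1\}$. The integrability of $U$ follows from the logarithmic bound on $\mathcal G$. In the formula $P^p=(1-|z|^2)^p(1-z\bar w)^{-p}(1-\bar zw)^{-p}$, both binomial series have positive coefficients. Hence, for $n\in\Z$,
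\[
\psi_n(z):=\int P(z,w)^pw^n|\mathrm dw|=f_n(|z|)e^{in\arg z}\quad\text{with }f_n(R)>0 .
\]
The $\psi_n$ solve $(\Delta-q)\psi=0$, are annihilated by $\nu$, and span a dense subspace of $C(\{|z|=R\})$. Since $q\ge0$, the maximum principle shows that $\nu$ annihilates every solution in $\{|z|<R\}$ that is continuous up to the boundary. This applies to $\mathcal G(x,\cdot)$ for $|x|>R$.
\end{proof}

The following lemma is the heart of the argument. A charge on a rough arc can cancel a potential on one side only if the bracket of its density with the tangent angle is purely imaginary.

\begin{lemma}\label{lem:screen}
Let $U$ and $\nu$ be as above. Suppose that in some open set $\nu$ is carried by one embedded $\cC^{7/5}$ arc, and has a $2/5$-H\"older density $\rho$ with respect to arclength. Regard $\rho$ and the tangent angle $\varphi$ as functions of arclength. Suppose that almost everywhere $[\varphi,\varphi]$ exists and is positive, and $[\rho,\varphi]$ exists and is real. If $U$ vanishes on one side of the arc, then $\rho=0$.
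\end{lemma}

\begin{proof}
Let $U_0(x)=(2\pi)^{-1}\int\log|x-z|\dif\nu(z)$. Then $\Delta(U-U_0)=qU$, so $U-U_0$ is $C^1$. Near the arc $U_0$ is H\"older continuous, hence so is $qU$, and $U-U_0$ is $C^2$ there. The second derivatives of $U_0$, and with them the integral $\int(z-x)^{-2}\dif\nu(z)$, are therefore bounded as $x$ approaches a point of the arc from the side where $U=0$.

Fix a point at which the hypotheses on the brackets hold. Reversing the orientation does not change these hypotheses. After a rigid motion we may thus parametrize the arc by $\Gamma(t)=\int_0^te^{i\varphi}$, with $\varphi(0)=0$, in such a way that $U=0$ near $i\varepsilon$ for small $\varepsilon>0$. Then
\begin{equation}\label{eq:bounded}
\int_{-t_0}^{t_0}\frac{\rho(t)\dif t}{(\Gamma(t)-i\varepsilon)^2}=O(1).
\end{equation}
Put $J(t)=\int_0^t\varphi=O(|t|^{7/5})$. Since $\Gamma(t)=t+iJ(t)+O(|t|^{9/5})$, for small $t_0$ we have
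\[
\frac{\rho(t)}{(\Gamma(t)-i\varepsilon)^2}=\frac{\rho(0)}{(t-i\varepsilon)^2}+\frac{\rho(t)-\rho(0)}{(t-i\varepsilon)^2}-\frac{2i\rho(0)J(t)}{(t-i\varepsilon)^3}+O(|t-i\varepsilon|^{-6/5}).
\]
The first term integrates to $O(1)$ and the last to $O(\varepsilon^{-1/5})$. Integration by parts gives $\int2J(t-i\varepsilon)^{-3}\mathrm dt=\int\varphi(t-i\varepsilon)^{-2}\mathrm dt+O(1)$. Multiplying \eqref{eq:bounded} by $\sqrt\varepsilon$, we obtain
\[
\Lambda_\varepsilon\rho=i\rho(0)\Lambda_\varepsilon\varphi+O(\varepsilon^{3/10}),\qquad\text{whence}\qquad[\rho,\varphi]_0=i\rho(0)[\varphi,\varphi]_0 .
\]
The left side is real and $[\varphi,\varphi]_0>0$, so $\rho(0)=0$. Thus $\rho$ vanishes almost everywhere, and by continuity everywhere.
\end{proof}

We can now prove the main result of this section.

\begin{theorem}\label{thm:curve}
Let $k,\sigma,\tilde\sigma>0$ and $\theta,\tilde\theta\in\R$. Let $z$ on $[0,T]$ and $\tilde z$ on $[0,\tilde T]$ be admissible with constants $k\sigma^2$ and $k\tilde\sigma^2$. If
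\[
\sigma^2\int_0^Te^{-2\theta(T-t)}P(z_t,w)^p\dif t=\tilde\sigma^2\int_0^{\tilde T}e^{-2\tilde\theta(\tilde T-t)}P(\tilde z_t,w)^p\dif t\qquad\text{for all }|w|=1,
\]
then $(\theta,\sigma,T,z)=(\tilde\theta,\tilde\sigma,\tilde T,\tilde z)$.
\end{theorem}

\begin{proof}
Let $\mu$ be the image of $\sigma^2e^{-2\theta(T-t)}\mathrm dt$ under $z$, and define $\tilde\mu$ likewise. Apply Lemma~\ref{lem:potential} to $\nu=\mu-\tilde\mu$. Off the support of $\nu$ the function $U$ is real analytic.

\emph{Step 1: the traces coincide.} By Sard's theorem, the critical and endpoint values of $\Re z$ and $\Re\tilde z$ form a compact null set. So every subinterval of $(-R,R)$ contains an open interval $I$ over which the two curves consist of finitely many graphs of functions on $I$. If two of these functions are not identical, they differ everywhere on a subinterval. After shrinking $I$ finitely many times, any two of the graphs are identical or disjoint.

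On each graph, $\nu$ has a density $\rho=\sum_j\rho_j$ with one term for each passage of $z$ or $\tilde z$. A passage of $z$ contributes $\sigma^2e^{-2\theta(T-t)}/|\dot z_t|$, where $t$ is a $\cC^{7/5}$ function of arclength. A passage of $\tilde z$ contributes the negative of the analogous expression. For every passage, $\varphi$ is the argument of the velocity modulo $\pi$. By (C2) and Lemma~\ref{lem:calc}, each pair $(\rho_j,\varphi)$ is diffusive almost everywhere, and $[\varphi,\varphi]>0$. Hence $[\rho,\varphi]=\sum_j[\rho_j,\varphi]$ is real. No joint property of different passages is needed here.

The part of the strip $\{\Re x\in I,\ |x|<R_1\}$ above the top graph is connected and meets $\{|x|>R\}$, so $U$ vanishes there. By Lemma~\ref{lem:screen}, $\rho=0$ on the top graph. Then $U$ is analytic across this graph and vanishes down to the next one. By induction, $\nu=0$ in the strip.

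Thus $\mu=\tilde\mu$ over an open dense set $O$ of abscissas. By (C2) neither curve contains a vertical segment, so for each curve the times spent over $O$ are dense. It follows that $z$ and $\tilde z$ have the same trace $\Gamma$.

\emph{Step 2: the curves differ by a time change.} By (C1), self-intersections are transversal, and the multiple points of $z$ can accumulate only at $z_0$. So the multiple points and the endpoints of the two curves form a closed countable set $E$. Near a point of $\Gamma\setminus E$, both curves parametrize the same embedded arc.

In any given direction, almost every line avoids $E$ and is transversal to both curves. Such a line meets $\Gamma$ in an odd number of points if and only if it separates $z_0$ from $0$. The same holds with $\tilde z_0$, so $z_0=\tilde z_0$.

By (C1), the map $t\mapsto(z_t,\R\dot z_t)$ is a proper continuous injection of $(0,T]$ into $(\mathbb D\setminus\{z_0\})\times\R P^1$, and hence a homeomorphism onto its image. This image is the closure of its part over $\Gamma\setminus E$, so it is the same for $\tilde z$. Therefore $\tilde z=z\circ\tau$ for a homeomorphism $\tau:(0,\tilde T]\to(0,T]$. It is increasing, and it is $C^1$ because it preserves arclength.

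\emph{Step 3: the time change is trivial.} Comparing $\mu$ and $\tilde\mu$ over $O$ and away from $E$, we find
\begin{equation}\label{eq:tau}
\tilde\sigma^2e^{-2\tilde\theta(\tilde T-t)}=\sigma^2e^{-2\theta(T-\tau(t))}\dot\tau(t)
\end{equation}
on a dense set of times, and so for all $t$. In particular $\tau$ is smooth and $\dot\tau(\tilde T)=\tilde\sigma^2/\sigma^2$. Next, $\dot{\tilde z}=\dot\tau\,(\dot z\circ\tau)$. By Lemma~\ref{lem:calc} and (C2) for $z$, the sum of brackets in (C2) for $\tilde z$ equals
\[
\dot\tau(t)^3\,k\sigma^2(1-|\tilde z_t|^2)^2/|\dot{\tilde z}_t|^2
\]
almost everywhere. By (C2) for $\tilde z$, this forces $\dot\tau^3\equiv\tilde\sigma^2/\sigma^2$. Comparing the two values of $\dot\tau(\tilde T)$ gives $\sigma=\tilde\sigma$ and $\dot\tau\equiv1$. Hence $T=\tilde T$ and $z=\tilde z$, and \eqref{eq:tau} gives $\theta=\tilde\theta$.
\end{proof}

\section{The stochastic Euler equation}\label{sec:euler}

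We first attach a curve to any continuous path $A:[0,T]\to\fsl$. Let $g$ solve $\dot g=-A^\top g$ with $g_T=\mathrm{Id}$. For $A=A(y)$ and $x=\Phi_T(y)$, this is the matrix $g_t(x)$ of \eqref{eq:a}. Identify $\R^2$ with $\mathbb C$ and write
\[
g\xi=g^+\xi+g^-\bar\xi,\qquad-A^\top\xi=i\omega\xi+S\bar\xi,\qquad z=-g^-/g^+ .
\]
Here $|g^+|^2-|g^-|^2=1$, the number $\omega$ is real, and $A\mapsto S$ is a real linear map of $\fsl$ onto $\mathbb C$. We have $|g^+|^{-2}=1-|z|^2$ and $\dot g^\pm=i\omega g^\pm+S\overline{g^\mp}$. Therefore
\begin{equation}\label{eq:z}
\dot z=-S/(g^+)^2,\qquad\text{and}\qquad|g\xi|^{-2}=P(z,\xi^2)\quad\text{for }|\xi|=1 .
\end{equation}

\begin{lemma}\label{lem:C}
\textup{(i)} If $A=A_0+\sigma\Sigma_\gamma^{1/2}B$, where $A_0\in\fsl$ and $B$ is a standard Brownian motion, then \textup{(C1)} holds almost surely.

\textup{(ii)} Let $B$ be any $2/5$-H\"older path with the property in Lemma~\ref{lem:calc}\textup{(iii)}. If $A-\sigma\Sigma_\gamma^{1/2}B$ is Lipschitz and \textup{(C1)} holds, then $z$ is admissible with constant $k_\gamma\sigma^2$, where $k_\gamma$ depends only on $\gamma$.
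\end{lemma}

\begin{proof}
(i) The process $S$ is a nondegenerate planar Brownian motion, so $\dot z_t\neq0$ for all $t>0$. Let $G_{r,t}=g_tg_r^{-1}$. For fixed $r$, the pair $(A_t,G_{r,t})_{t\ge r}$ is a diffusion on $\fsl\times SL_2(\R)$ started at $(A_r,\mathrm{Id})$, with drift $(0,-A^\top G)$. The noise directions span the first factor, and their commutators with the drift span the second. By Theorem~\ref{thm:horm}, its transition density is bounded on compact sets of positive times, starting points and endpoints.

The equality $z_r=z_t$ means that $G_{r,t}$ is a rotation, that is, $G^-_{r,t}=0$. In this case $g_t^+=G_{r,t}^+g_r^+$, and by \eqref{eq:z} the two velocities are parallel exactly when
\[
F_{r,t}:=\Im\big(S_t\overline{S_r}\,\overline{(G^+_{r,t})^2}\big)=0 .
\]
Fix $n$ and consider times with $r\ge1/n$ and $t-r\ge1/n$. Work on the event that $\|A\|_{2/5}\le n$ and $|S|\ge1/n$ on $[1/n,T]$; for a given lower bound on the times, the bounds on $A$ and $S$ can be relaxed to exhaust the probability space. If $G^-$ and $F$ have a common zero, then $|G^-|\lesssim\eta$ and $|F|\lesssim\eta^{2/5}$ at one of the $O(\eta^{-2})$ points of a grid of mesh $\eta$. At each grid point, conditioning at time $r$ and using the density bound shows that this has probability $O(\eta^{2+2/5})$. Letting $\eta\to0$ excludes tangential self-intersections. The same argument with $r=0$ and $G^-$ alone involves $O(\eta^{-1})$ events of probability $O(\eta^2)$, and excludes a return to $z_0$.

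(ii) By Lemma~\ref{lem:calc}(i), the pair $(\Re S,\Im S)$ is diffusive at almost every $r$. Its bracket matrix is $\sigma^2C_\gamma$, with $C_\gamma$ positive definite and depending only on $\gamma$. Since $g^+$ is Lipschitz, \eqref{eq:z} shows that the bracket matrix of $(\log|\dot z|,\arg\dot z)$ is conjugate by a rotation to $\sigma^2C_\gamma/|S_r|^2$. As $|S|=|\dot z|/(1-|z|^2)$, property (C2) holds with $k_\gamma=\operatorname{tr}C_\gamma$.
\end{proof}

A \emph{history} is a tuple $\mathfrak h=(\gamma,\theta,\sigma,T,X)$, where the four numbers are as in \eqref{eq:standing} and $X\in C([0,T];C^1(\T^2))$ has mean zero. Histories converge if the numbers converge and the rescaled paths $t\mapsto X_{Tt}$ converge in $C([0,1];C^1(\T^2))$. The objects $u$, $\Phi$, $A$, $a$ and $\mathcal E_{M,N}$ are defined for every history by the formulas above, and depend continuously on it. The same is true of the noise
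\begin{equation}\label{eq:noise}
\zeta_t=\sigma^{-1}\Big(X_t-X_0+\int_0^t(\theta X_r+u_r\cdot\nabla X_r)\dif r\Big).
\end{equation}
We call a history \emph{typical} if $\mathcal E_{M,N}\to0$ for some $M\ge s^*+2$, and if for almost every $y$ the curve attached to $A(y)$ is admissible with constant $k_\gamma\sigma^2$.

\begin{proposition}\label{prop:inj}
If two typical histories satisfy $X_T=\tilde X_{\tilde T}$ on a nonempty open set $\cD$, then they have the same $(\gamma,\theta,\sigma,T)$. If $\cD=\T^2$, they are equal.
\end{proposition}

\begin{proof}
A difference of order $M+1$ is a linear combination of shifted differences of order $M$. Since the convergence $V^{m,v}_{M,N}\to V_M^{m,v}$ is uniform in $x$ and the limits are continuous, it passes from $M$ to $M+1$. We may thus use the same $M$ for both histories.

For $x\in\cD$, fixed $(m,v)$ and large $N$, the sums $h^{2s^*}V^{m,v}_{M,N}(x)$ of the two histories coincide. Since $0<V_M^{1,0}(x)<\infty$ for both, $\gamma=\tilde\gamma$. By homogeneity of $a$, the number $(2\pi)^2m^{-2s^*}V^{m,v}_M(x)$ is the Fourier transform at $v/m$ of the even integrable function $|e^{i\xi_1}-1|^{2M}a(x,\xi)$. The points $v/m$ are dense, so $a(x,\cdot)=\tilde a(x,\cdot)$.

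The flows preserve area, so for almost every $x\in\cD$ both curves $z(x)$ and $\tilde z(x)$ are admissible. By \eqref{eq:a} and \eqref{eq:z}, Theorem~\ref{thm:curve} applies with $p=2\gamma$. Hence the parameters agree, and $z(x)=\tilde z(x)$ for almost every $x\in\cD$. By continuity this holds for all $x\in\cD$.

Let $\cD=\T^2$. By \eqref{eq:z}, the point $z_t(x)$ determines $g_t^\top g_t=(D\Psi_t^\top D\Psi_t)^{-1}$ at $x$. So $\tilde\Psi_t\circ\Psi_t^{-1}$ is an isometry of the flat torus. It is continuous in $t$ and is the identity at $t=T$, so it is a translation. Because $\Psi_t$ preserves area and $u_t$ has mean zero, $\int(\Psi_t(x)-x)\dif x=0$ for all $t$, and likewise for $\tilde\Psi_t$. The translation is therefore trivial. Finally, $\Psi$ determines $u_t=\dot\Psi_t\circ\Psi_t^{-1}$ and $X_t=\nabla^\perp\cdot u_t$.
\end{proof}

To pass from identifiability to estimation on a grid, we use compactness.

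\begin{proposition}\label{prop:compact}
There are compact sets $\cK_1,\cK_2,\dots$ of typical histories such that, for every choice of $(\gamma,\theta,\sigma,T,X_0)$ in \eqref{eq:standing}, the history of the solution belongs to $\bigcup_n\cK_n$ almost surely.
\end{proposition}

\begin{proof}
In this proof the paths $A$ are rescaled to $[0,1]$. Let $\Pi_n$ be the compact set of $(\gamma,\sigma,T,A_0)$ with $\gamma-1,\sigma,T\in[1/n,n]$ and $|A_0|\le n$. Consider the family of all processes
\begin{equation}\label{eq:family}
A_t=A_0+\int_0^t\beta_r\dif r+\sigma\sqrt T\,\Sigma_\gamma^{1/2}B_t,\qquad t\in[0,1],
\end{equation}
with parameters in $\Pi_n$ and an adapted drift satisfying $|\beta|\le n^2$.

Let $\mathcal O_j$ be the set of pairs $(T,A)$ for which (C1) holds when the times $r,t$ are restricted to $[T/j,T]$. This set is open, since $z$ depends continuously in $C^1$ on $(T,A)$. Let $d_j$ denote the distance to its complement. For $\beta=0$, the probability $\bP(d_j(T,A)\le\delta)$ is upper semicontinuous on $\Pi_n$, and it decreases to $0$ as $\delta\downarrow0$ by Lemma~\ref{lem:C}(i). By Dini's theorem the convergence is uniform. By Girsanov's theorem and the Cauchy--Schwarz inequality, it is uniform over the whole family \eqref{eq:family}.

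Given $i\in\N$, choose $\delta_j>0$ so that this probability is at most $4^{-i}2^{-j-1}$ throughout the family. Choose also a compact set $\mathcal W_i$ of paths as in Lemma~\ref{lem:C}(ii), of Wiener measure at least $1-4^{-i}/2$. Let $\mathcal A_{n,i}$ be the set of $(\gamma,\sigma,T,A)$ such that $(\gamma,\sigma,T,A_0)\in\Pi_n$, $d_j(T,A)\ge\delta_j$ for all $j$, and $A-\sigma\sqrt T\Sigma_\gamma^{1/2}B$ is $n^2$-Lipschitz for some $B\in\mathcal W_i$. This set is closed, and each process \eqref{eq:family} falls in it with probability at least $1-4^{-i}$. By Lemma~\ref{lem:C}(ii), its elements give admissible curves with constant $k_\gamma\sigma^2$.

For $n\ge3$ let $\cK_n$ consist of the histories satisfying the following conditions, and let $\cK_1=\cK_2=\emptyset$.
\begin{enumerate}
\item[(a)] $\gamma-1,\sigma,T\in[1/n,n]$ and $\theta\le n$. For all $r,t$, $\|X_t\|_{1+1/n}\le n$ and $\|X_t-X_r\|_\infty\le n|t-r|^{1/3}$.
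\item[(b)] For some integer $M\in[s^*+2,n]$, we have $\mathcal E_{M,N}\le nN^{-1/n}$ for all $N\ge3$.
\item[(c)] For every $i$, the set $\{y:(\gamma,\sigma,T,A(y))\notin\mathcal A_{n,i}\}$ has area at most $n2^{-i}$.
\end{enumerate}
Condition (a) defines a compact set, and (b) is a closed condition. By Fatou's lemma (c) is closed as well. So $\cK_n$ is compact, and its elements are typical by (b) and (c).

Now take the history of a solution. By Lemma~\ref{lem:reg}, equation \eqref{eq:main} and Theorem~\ref{thm:lln}, conditions (a) and (b) hold with probability tending to one as $n\to\infty$. The same is true of the event that the drift in Lemma~\ref{lem:reg}(ii) is bounded by $n$ for all $(r,y)$. On this event, for large $n$, each $A(y)$ coincides with the process \eqref{eq:family} obtained by truncating its drift. By Fubini's theorem and Markov's inequality, the probability that this event occurs and (c) fails is at most $\sum_i(2\pi)^24^{-i}/(n2^{-i})=(2\pi)^2/n$. Hence $\bP(\mathfrak h\in\cK_n)\to1$.
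\end{proof}

Let $\cD\subset\T^2$ be open and nonempty, and suppose that we observe $X_T(x)$ for $x\in\cD\cap h\Z^2$. Take the smallest $n$ for which some history in $\cK_n$ has a final state that matches the observations, and let
\[
\widehat{\mathfrak h}_N=(\widehat\gamma_N,\widehat\theta_N,\widehat\sigma_N,\widehat T_N,\widehat X^N)
\]
be such a history. It can be chosen as a Borel function of the data, because a continuous map on a compact metric space has a Borel right inverse on its range. If there is no such $n$, use a fixed default history. This estimator uses no knowledge of the parameters or of $X_0$.

\begin{theorem}\label{thm:main}
For every $(\gamma,\theta,\sigma,T,X_0)$ satisfying \eqref{eq:standing}, the following hold.

\textup{(i)} For every nonempty open $\cD$, almost surely $(\widehat\gamma_N,\widehat\theta_N,\widehat\sigma_N,\widehat T_N)\to(\gamma,\theta,\sigma,T)$.

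\textup{(ii)} Let $\cD=\T^2$, and let $\widehat\zeta^N$ be obtained from $\widehat{\mathfrak h}_N$ by \eqref{eq:noise}. Then almost surely
\[
\sup_{t\in[0,1]}\Big(\big\|\widehat X^N_{t\widehat T_N}-X_{tT}\big\|_{C^1}+\big\|\widehat\zeta^N_{t\widehat T_N}-\zeta_{tT}\big\|_\infty\Big)\to0 .
\]

\textup{(iii)} There is one Borel map, independent of the parameters and of $X_0$, which almost surely sends $X_T$ to $(\gamma,\theta,\sigma,T,(X_t,W_t)_{0\le t\le T})$. In particular, $X_T$ and $(W_t)_{t\le T}$ generate the same $\sigma$-field up to null sets.
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:compact}, the true history almost surely lies in some $\cK_n$. It matches the observations, so all the $\widehat{\mathfrak h}_N$ lie in the compact set $\cK_1\cup\dots\cup\cK_n$. Every limit point of this sequence is typical. Its final state equals $X_T$ on $\cD$, since the final states converge uniformly and the mesh tends to zero. Proposition~\ref{prop:inj} identifies the parameters of the limit point, and identifies the limit point itself when $\cD=\T^2$. This proves (i) and (ii). For (iii), take the limit of the estimators where it exists, and use $W=(-\Delta)^\gamma\zeta$.
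\end{proof}

We add three remarks.
\begin{enumerate}
\item The threshold $s^*$ for the regularity of $X_0$ cannot be lowered. Indeed, $X_T$ is also the state at time $T/2$ of the solution started from $X_{T/2}$, and $X_{T/2}\in\cC^s$ for all $s<s^*$.
\item Friction does not erase the record. Noise injected at time $t$ is damped by the factor $e^{-\theta(T-t)}$, but at all frequencies alike, and it is recovered exactly however large $\theta T$ is.
\item We claim no rate in Theorem~\ref{thm:main}, and the estimator is not a practical algorithm. The use of analytic continuation in Theorem~\ref{thm:curve} suggests that the reconstruction is severely ill-posed.
\end{enumerate}

\section{Equations with weak dissipation}\label{sec:diss}

We now take $0<\alpha<1$ and $\gamma>3/2$, both known, and $\theta,\sigma>0$. Then $s^*>2$. Let $X_0\in H^{s^*}$ have mean zero. The pathwise construction of Section~\ref{sec:prelim}, with the maximum principle for the fractional Laplacian and energy estimates, gives a global solution in $C([0,T];H^s)$ for $1<s<2\gamma-2$.

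The idea is that the large-scale strain makes the small scales anisotropic, by an amount inversely proportional to $\theta$. Comparing this anisotropy with the observed strain separates $\theta$ from $\sigma$. Related corrections to Gaussian statistics are used to prove singularity of measures in \cite{HKN,NT}.

Write $X_t=(2\pi)^{-1}\sum_kx_k(t)e^{ik\cdot x}$, and for $m\in\Z^2$ and a finitely supported $b$ define
\[
Q_t(m,b)=\sum_kb(k)\,x_{k+m}(t)\overline{x_k(t)} .
\]
Let $\widehat Q$ be the same expression formed with the discrete coefficients $\widehat x_k=2\pi N^{-2}\sum_xX_T(x)e^{-ik\cdot x}$, where the sum runs over the full grid. Fix a smooth radial function $\chi\ge0$, not identically zero and supported in $\{1\le|\xi|\le2\}$. Put $K=N^{2/3}$, $\lambda=4\gamma+\alpha$, $b_0(k)=\chi(k/K)$ and $b_1(k)=b_0(k)k_1k_2/K^2$. With $e=(1,0)$ as before, let
\[
D_0=\sum_kb_0(k)|k|^{-\lambda},\qquad D_1=\sum_kb_1(k)\,k_2\,\frac{|k+e|^{-\lambda}-|k|^{-\lambda}}{|k+e|^\alpha+|k|^\alpha}.
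\]
Since $\lambda=2s^*+2$, we have $D_0\asymp K^{-2s^*}$, and a Taylor expansion gives $-D_1\asymp K^{-2s^*-\alpha}$. The estimators are
\[
\widehat\theta_N=\frac{R_0}{R_1},\qquad\widehat\sigma^2_N=\frac{R_0^2}{R_1},\qquad\text{where}\quad R_0=\frac{2\widehat Q(0,b_0)}{D_0},\quad R_1=\Re\frac{4\pi\widehat Q(e,b_1)}{\widehat x_eD_1}.
\]

\begin{theorem}\label{thm:diss}
For every $\varepsilon>0$,
\[
|\widehat\theta_N-\theta|+|\widehat\sigma_N^2-\sigma^2|=O_{\bP}\big(K^{-\min(\alpha/2,\,1-\alpha)+\varepsilon}\big).
\]
\end{theorem}

\begin{proof}
We use smooth symbols $b$ supported in $\{K/2\le|k|\le4K\}$, with norms $|b|_d=\|b(K\,\cdot)\|_{C^d}$, and shifts $|m|\le K/8$. Write $u=\sum_ju_je^{ij\cdot x}$, where $u_j=-ij^\perp x_j/(2\pi|j|^2)$. Since $u_j\cdot j=0$,
\[
\mathrm dx_k=\Big(-\theta|k|^\alpha x_k-i\sum_j(u_j\cdot k)x_{k-j}\Big)\mathrm dt+\sigma|k|^{-2\gamma}\mathrm dW^k .
\]
Put $\omega_m(k)=\theta(|k+m|^\alpha+|k|^\alpha)$. It\^o's formula gives
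\begin{equation}\label{eq:ito}
\mathrm dQ(m,b)=\Big(-Q(m,\omega_mb)+\mathcal T(m,b)+\mathbf 1_{m=0}\,\sigma^2\sum_kb(k)|k|^{-4\gamma}\Big)\mathrm dt+\mathrm d\mathcal M,
\end{equation}
where $\mathcal M$ is a local martingale and
\begin{align*}
\mathcal T(m,b)&=i\sum_{j,k}b(k)\Big((u_j\cdot k)\,x_{k+m}\overline{x_{k+j}}-(u_j\cdot(k+m))\,x_{k+m-j}\overline{x_k}\Big)=\sum_{j\neq0}x_j\,Q(m-j,b^{(j)}),\\
b^{(j)}(k)&=\frac{(b(k-j)-b(k))\,j^\perp\cdot k-b(k)\,j^\perp\cdot m}{2\pi|j|^2}.
\end{align*}

Let $1<s<s^*$ be such that $X$ is continuous in $H^s$, and stop when $\|X_t\|_{H^s}$ reaches a level $n$. Before this time,
\[
|Q(m,b)|\lesssim|b|_0K^{-2s},\qquad\mathrm d\langle\mathcal M,\overline{\mathcal M}\rangle\lesssim|b|_0^2K^{-4\gamma-2s}\dif t .
\]
For $|j|\le K/16$ we have $|b^{(j)}|_d\lesssim(1+|m|)|b|_{d+1}$. For $|j|>K/16$ we use the first expression for $\mathcal T$, together with $u_j\cdot k=u_j\cdot(k+j)$ and $u_j\cdot(k+m)=u_j\cdot(k+m-j)$. By Young's inequality these $j$ contribute at most a constant times
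\begin{equation}\label{eq:high}
|b|_0K^{-2s-1}\sum_l\min(K,|l|)\,|x_l| .
\end{equation}
As $\sum_l|x_l|\lesssim1$, we conclude that
\begin{equation}\label{eq:T}
|\mathcal T(m,b)|\lesssim(1+|m|)|b|_1K^{-2s}.
\end{equation}

\emph{Step 1: regularity.} Take $m=0$, and $b\ge0$ equal to $1$ on $\{K\le|k|\le2K\}$. Then $Q(0,\omega_0b)\gtrsim K^\alpha Q(0,b)$. By \eqref{eq:ito}, \eqref{eq:T} and comparison with a linear equation,
\[
\E\sup_tQ_t(0,b)\lesssim K^{-2s^*}+K^{-2s-\alpha}+\E\sup_t|\mathcal M_t|\lesssim K^{-2s-\alpha}+K^{-s-s^*},
\]
where the suprema run up to the stopping time. Summing over dyadic $K$ shows that $X$ is continuous in $H^{s'}$ for $s'<\min(s+\alpha/2,(s+s^*)/2)$. By iteration this holds for all $s'<s^*$. From now on we take $s\in(2,s^*)$, and measure errors in $L^2$ of the event that the stopping time exceeds $T$.

\emph{Step 2: first order.} The symbols $b_{[r]}=be^{-r\omega_m}$ satisfy $|b_{[r]}|_d\lesssim|b|_de^{-crK^\alpha}$ for some $c>0$. Duhamel's formula for \eqref{eq:ito} gives, for $t\in[T/2,T]$,
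\begin{equation}\label{eq:duh}
Q_t(m,b)=\mathbf 1_{m=0}\frac{\sigma^2}{2\theta}\sum_kb(k)|k|^{-\lambda}+\int_0^t\mathcal T_r(m,b_{[t-r]})\dif r+O(|b|_0K^{-2s-1}).
\end{equation}
Indeed, the terms coming from time $0$ are $O(|b|_0e^{-cTK^\alpha/2})$, and the stopped stochastic integral has norm $O(|b|_0K^{-2\gamma-s-\alpha/2})=O(|b|_0K^{-s-s^*-1})$. By \eqref{eq:T},
\begin{equation}\label{eq:first}
Q_t(m,b)=\mathbf 1_{m=0}\frac{\sigma^2}{2\theta}\sum_kb(k)|k|^{-\lambda}+O\big((1+|m|)|b|_1K^{-2s-\alpha}\big).
\end{equation}

\emph{Step 3: second order.} Let $m=e$, let $b$ be supported in $\{K\le|k|\le2K\}$, and let $r\ge T/2$. Insert \eqref{eq:first} into the terms $|j|\le K/16$ of $\mathcal T_r(e,b)$. Only $j=e$ has a leading term. The errors can be summed by the Cauchy--Schwarz inequality, because $\sum|j|^{2s}|x_j|^2\lesssim1$ and $\sum|j|^{2-2s}<\infty$. The quantity \eqref{eq:high} is $O(|b|_0K^{-2s-1})$, since $s>2$. Thus
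\[
\mathcal T_r(e,b)=\frac{\sigma^2x_e(r)}{4\pi\theta}\sum_kb(k)\,k_2\big(|k+e|^{-\lambda}-|k|^{-\lambda}\big)+O(|b|_2K^{-2s-\alpha}),
\]
and the sum on the right is $O(|b|_0K^{-2s^*})$. Substitute this into \eqref{eq:duh} with $t=T$ and $b=b_1$. The times $r<T/2$ are negligible by \eqref{eq:T}, and $x_e(r)=x_e(T)+O(\sqrt{T-r})$. Integrating in $r$, we get
\begin{equation}\label{eq:second}
Q_T(e,b_1)=\frac{\sigma^2x_e(T)}{4\pi\theta^2}D_1+O\big(K^{-2s}(K^{-3\alpha/2}+K^{-1})\big).
\end{equation}

\emph{Step 4: sampling.} We have $\widehat x_k=\sum_{l\in\Z^2}x_{k+Nl}(T)$, so $\sum_{|k|\le3K}|\widehat x_k-x_k(T)|^2\lesssim N^{-2s}$ for large $N$. Replacing $Q_T$ by $\widehat Q$ therefore costs $O(K^{-s}N^{-s})=O(K^{-2s-1})$, and $\widehat x_e-x_e(T)=O(N^{-s})$. The process $x_e$ is a planar Brownian motion with a continuous adapted drift, so $x_e(T)\ne0$ almost surely, by localization and Girsanov's theorem. The level $n$ is arbitrary, and $s$ can be taken arbitrarily close to $s^*$. Hence \eqref{eq:first} and \eqref{eq:second} show that $R_0\to\sigma^2/\theta$ and $R_1\to\sigma^2/\theta^2$ at the stated rate.
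\end{proof}

Theorems~\ref{thm:main} and~\ref{thm:diss} together show that, for $\gamma>3/2$, drift and volatility can be estimated jointly from one snapshot for every $\alpha\in[0,1)$. We do not claim that the rate in Theorem~\ref{thm:diss} is optimal.

\appendix
\section{Appendix}

We use the following special case of H\"ormander's theorem; see \cite{IK}.

\begin{theorem}\label{thm:horm}
Let $V_0,\dots,V_d$ be smooth vector fields on a connected manifold $\mathcal X$. Suppose that the fields $V_i$ and the commutators $V_iV_0-V_0V_i$, $1\le i\le d$, span the tangent space at every point. Then the diffusion generated by $V_0+\frac12\sum_{i\ge1}V_i^2$ has a transition density, with respect to any smooth volume, which is smooth on $(0,\infty)\times\mathcal X\times\mathcal X$.
\end{theorem}

\end{document}
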